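\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\title{On the Brunn--Minkowski inequality for product measures:\\ a proof by change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Livshyts, Marsiglietti, Nayar and Zvavitch that
\[
\mu(\lambda A+(1-\lambda)B)^{1/n}\ge \lambda\mu(A)^{1/n}+(1-\lambda)\mu(B)^{1/n}
\]
whenever $\mu$ is an unconditional product measure with decreasing density and $A,B\subseteq\R^n$ are ideals. Such a measure is the image of volume under a map whose coordinates are convex in absolute value, and taking preimages turns the claim into the Brunn--Minkowski inequality for volume. The same map shows that the density may be multiplied by any unconditional log-concave function.
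\end{abstract}

\section{Introduction}

Let $\vol_n$ be the Lebesgue measure on $\R^n$ and let $0<\lambda<1$. If $X,Y,Z\subseteq\R^n$ are non-empty measurable sets and $\lambda X+(1-\lambda)Y\subseteq Z$, then, by the classical Brunn--Minkowski inequality,
\begin{equation}\label{clasBM}
\vol_n(Z)^{1/n}\ge \lambda\vol_n(X)^{1/n}+(1-\lambda)\vol_n(Y)^{1/n}.
\end{equation}
See \cite{G} for a survey. For a measure $\mu$ other than volume, the analogous inequality
\begin{equation}\label{BM}
\mu(\lambda A+(1-\lambda)B)^{1/n}\ge \lambda\mu(A)^{1/n}+(1-\lambda)\mu(B)^{1/n}
\end{equation}
usually requires restrictions on the sets. Moreover, in the absence of homogeneity it is no longer a formal consequence of its multiplicative version.

Gardner and Zvavitch \cite{GZ} asked whether the Gaussian measure satisfies \eqref{BM} for convex sets containing the origin, and proved that it does for coordinate boxes. Nayar and Tkocz \cite{NT} found a counterexample to the general statement. For symmetric convex sets the Gaussian inequality was established by Eskenazis and Moschidis \cite{EM}. A recent preprint \cite{O} presents a proof of the log-Brunn--Minkowski conjecture, which by \cite[Proposition 1]{LMNZ} yields \eqref{BM} for symmetric convex sets and all even log-concave measures. These results do not cover the theorem considered here, in which the sets need not be convex and the measure need not be log-concave.

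\begin{defi}
For $x\in\R^n$ put $R(x)=[-|x_1|,|x_1|]\times\dots\times[-|x_n|,|x_n|]$.
\begin{enumerate}
\item A non-empty set $A\subseteq\R^n$ is an \emph{ideal} if $R(x)\subseteq A$ for all $x\in A$. Every unconditional convex body is an ideal.
\item A function $\vp:\R^n\to[0,\infty)$ is \emph{unconditional} if it is even in each variable. It is in addition \emph{decreasing} if $\vp(y)\ge\vp(x)$ whenever $y\in R(x)$.
\item An \emph{unconditional product measure with decreasing density} is a measure $\mu=\mu_1\otimes\dots\otimes\mu_n$, finite or not, whose density is unconditional and decreasing.
\end{enumerate}
\end{defi}

In the last case, if $\mu\ne0$, each $\mu_i$ has an even density $\vp_i$ that is non-increasing on $[0,\infty)$. Up to a constant, it is obtained by integrating the density of $\mu$ over $[-1,1]^{n-1}$ in the other variables.

Our purpose is to give a simple proof of the following result of Livshyts, Marsiglietti, Nayar and Zvavitch \cite[Theorem 1]{LMNZ}.

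\begin{thm}\label{main}
If $\mu$ is an unconditional product measure with decreasing density on $\R^n$, then \eqref{BM} holds for all ideals $A,B\subseteq\R^n$ and all $\lambda\in[0,1]$.
\end{thm}

The proof in \cite{LMNZ} establishes a Pr\'ekopa--Leindler type inequality with a second parameter $p$, by level sets and induction on the dimension. It then optimizes over $p$ and treats null sets separately. The other proof known to us is due to Ritor\'e and Yepes Nicol\'as \cite{RY}. It rests on a tensorization theorem for metric measure spaces, and applies to the larger class of weakly unconditional sets.

We replace these arguments by one substitution. In the coordinates $u_i=\int_0^{x_i}\vp_i$ the measure $\mu$ becomes volume, and the image of a Minkowski combination of ideals contains the Minkowski combination of their images. No functional inequality, tensorization or optimization is needed. The only outside fact used is \eqref{clasBM}, and we include its textbook proof.

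The ingredients are old. The substitution is the quantile transform, long used to pass between the Gaussian measure and the cube (see \cite{Pi}). Concavity of $t\mapsto\int_0^t\vp_i$ is the one-dimensional case of the theorem, as in \cite{GZ} and \cite[Lemma 2]{LMNZ}. The exponential substitution is applied to unconditional sets in \cite{BL,CFM}, and means of the form $\phi^{-1}(\lambda\phi(x)+(1-\lambda)\phi(y))$ appear in \cite[Section 2]{RY}. We have not found the present reduction of Theorem \ref{main} to \eqref{clasBM} in the literature.

The substitution also merges Theorem \ref{main} with the second $n$-dimensional result of \cite{LMNZ}, Theorem 4 there, which is the case $\mu=\vol_n$ of the next statement.

\begin{thm}\label{mixed}
Let $\mu$ be as in Theorem \ref{main} and let $\psi:\R^n\to[0,\infty)$ be unconditional and log-concave. Then the measure $\psi\dd\mu$ satisfies \eqref{BM} for all ideals $A,B\subseteq\R^n$ and all $\lambda\in[0,1]$.
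\end{thm}

Section \ref{s:main} contains the whole proof of Theorem \ref{main}. Theorem \ref{mixed} is derived in Section \ref{s:mixed}, and Section \ref{s:ex} deals with equality and with non-even densities. We do not revisit the planar theorem of \cite{LMNZ}, which is a separate result. Throughout we exclude the trivial cases $\mu=0$ and $\lambda\in\{0,1\}$.

\section{Proof of Theorem \ref{main}}\label{s:main}

We use two properties of the inverse distribution functions of $\mu_1,\dots,\mu_n$.

\begin{prop}\label{map}
There are symmetric open intervals $I_1,\dots,I_n$ and odd, increasing, continuous functions $T_i:I_i\to\R$ such that
\begin{itemize}
\item[(a)] each $|T_i|$ is convex;
\item[(b)] the map $T(u)=(T_1(u_1),\dots,T_n(u_n))$, defined on $Q=I_1\times\dots\times I_n$, satisfies $\vol_n(T^{-1}(E))=\mu(E)$ for every measurable $E\subseteq\R^n$.
\end{itemize}
\end{prop}

The theorem follows at once.

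\begin{proof}[Proof of Theorem \ref{main}]
Put $C=\lambda A+(1-\lambda)B$, and take $u,v\in Q$ with $x=T(u)\in A$ and $y=T(v)\in B$. By (a),
\begin{equation}\label{conv}
|T_i(\lambda u_i+(1-\lambda)v_i)|\le\lambda|x_i|+(1-\lambda)|y_i|,\qquad i=1,\dots,n.
\end{equation}
This says that $T(\lambda u+(1-\lambda)v)$ lies in the box $\lambda R(x)+(1-\lambda)R(y)$, which is contained in $C$ because $A$ and $B$ are ideals. Hence
\begin{equation}\label{incl}
\lambda T^{-1}(A)+(1-\lambda)T^{-1}(B)\subseteq T^{-1}(C).
\end{equation}
The three preimages contain the origin, and by (b) their volumes are $\mu(A)$, $\mu(B)$ and $\mu(C)$. So \eqref{clasBM} for these preimages is exactly \eqref{BM}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{map}]
Let $J_i$ be the interior of the symmetric interval $\{\vp_i>0\}$, and put $F_i(t)=\int_0^t\vp_i$. The function $F_i$ is an odd increasing homeomorphism of $J_i$ onto an interval $I_i$. Let $T_i:I_i\to J_i$ be its inverse.

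Since $\vp_i$ is non-increasing on $[0,\infty)$, the function $F_i$ is concave there. Thus $T_i$ is increasing and convex on $I_i\cap[0,\infty)$, and so $|T_i(s)|=T_i(|s|)$ is convex on $I_i$. This is (a).

For $[a,b]\subset J_i$, the interval $T_i^{-1}([a,b])$ has length $F_i(b)-F_i(a)=\mu_i([a,b])$. As $\mu_i$ is concentrated on $J_i$, it is the image of length under $T_i$. Taking products gives (b).
\end{proof}

\begin{rem}
Measurability causes no difficulty. Property (b) passes from Borel to Lebesgue measurable sets because $\mu$ is absolutely continuous. The set $C$ is a union of symmetric coordinate boxes, hence an ideal, and every ideal $A$ is Lebesgue measurable. Indeed, if $x\in\overline A$ and $0<y_i<x_i$ for all $i$, then $y$ is interior to $A$. So within the open positive orthant, each line parallel to $(1,\dots,1)$ meets $\partial A$ at most once, and $\partial A$ is null by Fubini's theorem and symmetry.
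\end{rem}

So that nothing is left to a reference, we recall how Hadwiger and Ohmann \cite{HO} prove \eqref{clasBM}.

\begin{proof}[Proof of \eqref{clasBM}]
By scaling and inner regularity it suffices to show that $\vol_n(X+Y)^{1/n}\ge\vol_n(X)^{1/n}+\vol_n(Y)^{1/n}$ for non-empty compact $X,Y$. Approximating from outside by dyadic cubes, we may assume that each set is a finite union of non-degenerate coordinate boxes with disjoint interiors. We induct on the total number of boxes. For two boxes with sides $a_i$ and $b_i$, the AM--GM inequality gives the required bound
\[
\prod_{i=1}^n\Big(\frac{a_i}{a_i+b_i}\Big)^{1/n}+\prod_{i=1}^n\Big(\frac{b_i}{a_i+b_i}\Big)^{1/n}\le1 .
\]
If, say, $X$ has at least two boxes, some hyperplane $\{x_i=s\}$ separates two of them. It cuts $X$ into parts $X_\pm$ with fewer boxes (degenerate pieces are discarded), of volumes $\theta_\pm\vol_n(X)$. Cut $Y$ by a hyperplane $\{x_i=s'\}$ into parts $Y_\pm$ of volumes $\theta_\pm\vol_n(Y)$. The sets $X_++Y_+$ and $X_-+Y_-$ lie on opposite sides of $\{x_i=s+s'\}$, so by induction
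\[
\vol_n(X+Y)\ge(\theta_++\theta_-)\big(\vol_n(X)^{1/n}+\vol_n(Y)^{1/n}\big)^n,
\]
and $\theta_++\theta_-=1$.
\end{proof}

\section{Proof of Theorem \ref{mixed}}\label{s:mixed}

Here we also use the following classical result; see \cite{G}.

\medskip
\noindent\textbf{Pr\'ekopa--Leindler inequality.} If $0<p<1$ and measurable functions $f,g,h:\R^n\to[0,\infty)$ satisfy $h(px+(1-p)y)\ge f(x)^pg(y)^{1-p}$ for all $x,y$, then $\int h\ge(\int f)^p(\int g)^{1-p}$.

\begin{proof}[Proof of Theorem \ref{mixed}]
An unconditional log-concave function is decreasing, since $R(x)$ is the convex hull of the sign changes of $x$. Let $w=\psi\circ T$ on $Q$ and $w=0$ elsewhere. Then $w$ is unconditional. It is also log-concave: for $u,v\in Q$, $x=T(u)$, $y=T(v)$ and any $\lambda\in(0,1)$, inequality \eqref{conv} gives
\[
w(\lambda u+(1-\lambda)v)\ge\psi\big((\lambda|x_i|+(1-\lambda)|y_i|)_{i\le n}\big)\ge w(u)^\lambda w(v)^{1-\lambda}.
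\]
Let $\omega$ be the measure with density $w$, and let $X,Y,Z$ be the preimages under $T$ of $A$, $B$ and $\lambda A+(1-\lambda)B$. These are ideals, and $\lambda X+(1-\lambda)Y\subseteq Z$ by \eqref{incl}. Proposition \ref{map}(b) gives $\int_E\psi\dd\mu=\omega(T^{-1}(E))$. It therefore remains to show that
\[
\omega(Z)^{1/n}\ge c:=\lambda a+(1-\lambda)b,\qquad\text{where } a=\omega(X)^{1/n},\ b=\omega(Y)^{1/n}.
\]

This is the log-concave case, and we condense its proof from \cite{LMNZ} and \cite{CFM}. Intersecting $X$ and $Y$ with large cubes, we may assume $a,b<\infty$. Since $w$ is decreasing, $\omega(tE)\ge t^n\omega(E)$ for $0<t\le1$. This settles the case $ab=0$, because $Z$ contains $\lambda X$ and $(1-\lambda)Y$. Otherwise put
\[
p=\frac{\lambda a}{c},\qquad t=\frac{c}{a^pb^{1-p}}=\Big(\frac\lambda p\Big)^p\Big(\frac{1-\lambda}{1-p}\Big)^{1-p}\le1 .
\]
Let $u\in X$ and $v\in Y$ have positive coordinates, and set $z_i=u_i^pv_i^{1-p}$. By the AM--GM inequality, $tz_i\le\lambda u_i+(1-\lambda)v_i$ and $z_i\le pu_i+(1-p)v_i$. Hence $z\in t^{-1}Z$ and $w(z)\ge w(u)^pw(v)^{1-p}$. The Pr\'ekopa--Leindler inequality thus applies to the three functions
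\[
s\mapsto(w\1_E)(e^{s_1},\dots,e^{s_n})\,e^{s_1+\dots+s_n},\qquad E=X,\ Y,\ t^{-1}Z,
\]
whose integrals are $2^{-n}\omega(E)$. We obtain $\omega(Z)\ge t^n\omega(t^{-1}Z)\ge t^n(a^pb^{1-p})^n=c^n$.
\end{proof}

\section{Examples and remarks}\label{s:ex}

The equality case for volume can be carried through the map $T$ as well.

\begin{rem}
Suppose that each $\vp_i$ is strictly decreasing on $[0,\infty)$ and that $A,B$ are unconditional convex bodies. Then equality holds in Theorem \ref{main} only if $A=B$.

Indeed, $T$ is now a homeomorphism of $Q$ onto $\R^n$. By \eqref{incl} applied to two copies of one set, the preimages $X,Y,Z$ of $A,B,C$ are symmetric convex bodies. Equality in \eqref{clasBM} for convex bodies forces $Z=\lambda X+(1-\lambda)Y$ with $X,Y$ homothetic (see \cite{G}), so $Y=sX$ for some $s>0$. Let $\ell=\max_{u\in X}u_1$. Computing $\max_{x\in C}x_1$ in two ways gives
\[
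T_1(\lambda\ell+(1-\lambda)s\ell)=\lambda T_1(\ell)+(1-\lambda)T_1(s\ell).
\]
As $T_1$ is strictly convex on $I_1\cap[0,\infty)$, we get $s=1$.
\end{rem}

\begin{rem}
Evenness is not essential. Let each $\vp_i$ be positive, non-decreasing on $(-\infty,0]$ and non-increasing on $[0,\infty)$, and define $T_i$ as before. Then $\max(T_i,0)$ and $\max(-T_i,0)$ are convex. The proof of \eqref{incl} now works with $R(x)$ replaced by the coordinate box with opposite vertices $0$ and $x$. This gives \eqref{BM} when $A$ and $B$ are unions of coordinate boxes containing the origin, which is a special case of the theorem in \cite{RY}.
\end{rem}

\begin{ex}
For the standard Gaussian measure, $Q=(-\frac12,\frac12)^n$ and $T_i(s)=\Phi^{-1}(\frac12+s)$, where $\Phi$ is the normal distribution function. The Gaussian inequality for ideals is thus a consequence of \eqref{clasBM} for subsets of the unit cube.
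\end{ex}

\begin{ex}
For $n\ge2$ the density $e^{-\|x\|_2}\prod_{i=1}^n(1+x_i^2)^{-1}$ is neither a product nor log-concave, but it satisfies \eqref{BM} for ideals by Theorem \ref{mixed}. Some structure of this kind is needed, since \eqref{BM} can fail for general unconditional decreasing densities \cite[Example 1]{LMNZ}.
\end{ex}

\end{document}
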